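# The Secrecy Sum Capacity of the Gaussian Multiple Access Wire-Tap Channel by Rotating One Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Tekin and Yener's formula for the $\delta$-secrecy sum capacity of the degraded Gaussian multiple access wire-tap channel. It covers any number of users, every secrecy level, and both individual and collective secrecy. A user fixes one ordinary code for the wire-tapper's channel and lets the message select a rotation of it. Secrecy then holds for every choice of rotations, so it needs no random coding analysis of its own. A single union bound, applied twice, supplies both the code and the rotations. The converse follows from Fano's inequality and data processing.

## I. Introduction

Shannon, in [1], formulated secrecy as statistical independence between a message and what an opponent observes. Wyner, in [2], showed that an opponent with a noisier channel can be kept nearly ignorant without a key. His encoder assigns a bin of codewords to each message and transmits a random member of the bin. Leung-Yan-Cheong and Hellman, in [3], solved the Gaussian case. Tekin and Yener, in [4], introduced the Gaussian multiple access wire-tap channel (GMAC-WT) and determined its $\delta$-secrecy sum capacity. Their converse uses the entropy power inequality. Their achievability proof for both secrecy constraints combines time division with the coding theorem of [3].

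Later work shortened the single-user converse. Khisti and Wornell [5] used a linear estimate of one output from the other, and Guo, Wu, Shamai and Verdú [6] used the relation between mutual information and mean-square error. Most of the remaining work lies in achievability, for which several methods are available. Hayashi [7] bounded the leakage by channel resolvability. Tyagi and Vardy [8] used universal hashing, Ling et al. [9] used lattice cosets, and Khina, Kochman and Khisti [10] built wire-tap schemes from ordinary Gaussian codes through multiple access arguments.

The closest earlier work is that of Thangaraj et al. [11]. They made explicit a principle implicit in [2]: a code is secure if each bin nearly achieves the wire-tapper's capacity. One must then arrange that all the bins have this property while the receiver can still tell them apart.

In this paper, we meet the first requirement by symmetry. The bins are rotated copies of one code, so they are all equally good for the wire-tapper, and the rotations can be chosen with only the receiver in mind. We prove one lemma, which says that any small enough subset of a sphere has many distinguishable rotations. Applied to a single point, it gives the bin. Applied to the bin, it gives the wire-tap code.

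The ingredients have clear precedents. Decoding by angles is due to Shannon [12]. Congruent bins appear, as translates, in coset coding [2], [9]. Ahlswede and Dueck [13] built channel codes from permuted copies of codewords, and Yu, Li and Li [14] used random orthogonal matrices indexed by a secret key. The time division is that of [4]. Our contribution is the two-step rotation argument, which to our knowledge has not been used to prove this theorem or its single-user case.

Logarithms are to base 2 and vectors are bold. We write $H$ for entropy, $\mathsf h$ for differential entropy and $D$ for relative entropy. We use only their basic properties [15], Fano's inequality and the weak law of large numbers.

## II. System Model and Problem Statement

User $k\in\mathcal K=\{1,\dots,K\}$ has a message $W_k$, uniform on $\{1,\dots,M_k\}$. Using private randomness, it encodes $W_k$ into $\mathbf X_k\in\mathbb R^n$ with $\|\mathbf X_k\|^2\le nP_k$, where $P_k>0$. Different users are independent. In the standard form of [4], the receiver and the wire-tapper observe

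$$
\mathbf Y=\sum_{k\in\mathcal K}\mathbf X_k+\mathbf N,\qquad
\mathbf Z=\sqrt h\,\mathbf Y+\sqrt{1-h}\,\mathbf N'. \tag{1}
$$

Here $0\le h<1$, and $\mathbf N,\mathbf N'$ are standard Gaussian vectors, independent of each other and of the users. Thus $\mathbf Z$ is $\sqrt h\sum_k\mathbf X_k$ plus standard Gaussian noise. No criterion below depends on the correlation between the two observers' noises, so (1) also covers the stochastically degraded channel. The probability that the receiver decodes some message incorrectly is $P_e$.

### A. Secrecy Constraints

A code has *individual secrecy* at level $\delta$ if

$$
H(W_{\mathcal S}\mid \mathbf X_{\mathcal S^c},\mathbf Z)\ge\delta H(W_{\mathcal S})\quad\text{for all }\mathcal S\subseteq\mathcal K .
$$

It has *collective secrecy* at level $\delta$ if

$$
H(W_{\mathcal S}\mid \mathbf Z)\ge\delta H(W_{\mathcal S})\quad\text{for all }\mathcal S\subseteq\mathcal K .
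$$

### B. Achievable Rates

**Definition 1.** Fix $\delta\in[0,1]$ and one of the two constraints. A tuple $(R_1,\dots,R_K)$ of nonnegative rates is *achievable with $\delta$-secrecy* if, for every $\epsilon>0$, there are codes of arbitrarily large length $n$ such that

- $\frac1n\log M_k\ge R_k-\epsilon$ for all $k$,
- $P_e\le\epsilon$, and
- the constraint holds at level $\delta$ if $\delta<1$, and at level $1-\epsilon$ if $\delta=1$.

The supremum of $\sum_kR_k$ over achievable tuples is denoted $C_{\rm sum}(\delta)$.

*Remark 1.* The level $1-\epsilon$ is what the proofs in [4] deliver for $\delta=1$, and it is unavoidable when $h>0$. The Gaussian characteristic function has no zeros, so by (1) the conditional law of $\mathbf Z$ given the messages determines that of $\mathbf Y$. If $\mathbf Z$ were exactly independent of the messages, $\mathbf Y$ would be too.

### C. Preliminaries

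Define

$$
C(x)=\tfrac12\log(1+x),\qquad
F_\delta(P)=\min\Big\{C(P),\ \frac{C(P)-C(hP)}{\delta}\Big\},
$$

with $F_0(P)=C(P)$. We use Fano's inequality in the following form. If $W$ is uniform on $M$ values and can be decoded from $\mathbf Y$ with error probability at most $\epsilon$, then

$$
I(W;\mathbf Y)\ge(1-\epsilon)\log M-1. \tag{2}
$$

For a random vector $\mathbf X\in\mathbb R^n$ independent of $\mathbf N$, and a gain $g\ge0$, put

$$
I_g(\mathbf X)=I(\mathbf X;\sqrt g\,\mathbf X+\mathbf N)=\mathsf h(\sqrt g\,\mathbf X+\mathbf N)-\mathsf h(\mathbf N).
$$

This quantity is unchanged when $\mathbf X$ is translated or multiplied by a fixed orthogonal matrix.

Suppose that $E\|\mathbf X-E\mathbf X\|^2=np$. Let $\mu_g$ be the law of $\sqrt g(\mathbf X-E\mathbf X)+\mathbf N$, and let $\gamma_g=\mathcal N(0,(1+gp)\mathbf I)$. The two laws have the same mean squared norm, so

$$
0\le D(\mu_g\|\gamma_g)=\mathsf h(\gamma_g)-\mathsf h(\mu_g)=nC(gp)-I_g(\mathbf X). \tag{3}
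$$

## III. Achievable $\delta$-Secrecy Rates

### A. Distinguishable Rotations

**Lemma 1.** *Fix $g,P>0$ and $0\le\rho<C(gP)$. There is a sequence $\epsilon_n\to0$ with the following property. Let $n\ge 2$, and let $L,M$ be positive integers with $LM\le2^{n\rho}$. Let $\mathbf V\in\mathbb R^n$ be a random vector taking at most $L$ values, all of norm $\sqrt{nP}$. Then there are orthogonal matrices $U_1,\dots,U_M$ such that $W$ can be decoded from*

$$
\mathbf Y=\sqrt g\,U_W\mathbf V+\mathbf N
$$

*with error probability at most $\epsilon_n$. Here $W$ is uniform on $\{1,\dots,M\}$, and $W,\mathbf V,\mathbf N$ are independent.*

*Proof.* Since $\rho<C(gP)$, we can fix $s$ with $(1+gP)^{-1/2}<s<2^{-\rho}$. Call two nonzero vectors *aligned* if the sine of the angle between them is at most $s$.

First let $\|\mathbf x\|^2=nP$. By symmetry, the probability $\eta_n$ that $\mathbf x$ is not aligned with $\sqrt g\,\mathbf x+\mathbf N$ does not depend on $\mathbf x$. Taking $\mathbf x$ along the first axis, the squared sine is

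$$
\frac{N_2^2+\dots+N_n^2}{(\sqrt{ngP}+N_1)^2+N_2^2+\dots+N_n^2}.
$$

This tends in probability to $1/(1+gP)<s^2$, so $\eta_n\to0$.

Next, the angle $\theta$ between a uniformly random direction and a fixed vector has density proportional to $\sin^{n-2}\theta$ on $[0,\pi]$. Hence $\sin\theta$ has a density $f(t)$ proportional to $t^{n-2}/\sqrt{1-t^2}$ on $(0,1)$. Since $f(st)\le s^{n-2}f(t)$, the two are aligned with probability

$$
\int_0^sf(t)\,dt=s\int_0^1f(st)\,dt\le s^{n-1}.
$$

Now draw $U_1,\dots,U_M$ independently from the uniform (Haar) distribution on the orthogonal group. The decoder outputs any $w$ such that $U_w\mathbf v$ is aligned with $\mathbf Y$ for some value $\mathbf v$ of $\mathbf V$. Given $W=w$, the correct index fails this test with probability at most $\eta_n$. For each $w'\ne w$ and each $\mathbf v$, the direction of $U_{w'}\mathbf v$ is uniform and independent of $\mathbf Y$. The average error probability is therefore at most

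$$
\eta_n+LMs^{n-1}\le\eta_n+s^{-1}(2^\rho s)^n=:\epsilon_n ,
$$

which tends to zero. Some choice of the matrices does at least as well as the average. ∎

### B. A Single User

**Theorem 2.** *Let $K=1$, with power $P$, and let $0\le\delta<1$ and $0<R<F_\delta(P)$. For all large $n$ there are codes with $M=\lfloor2^{nR}\rfloor$ messages, $P_e\to0$, and $H(W\mid\mathbf Z)\ge\delta H(W)$.*

*Proof.* If $h=0$, secrecy is automatic, and Lemma 1 with $g=1$, $\rho=R$ and constant $\mathbf V$ gives the code. Let $h>0$. Since $0<R<C(P)$, $\delta<1$ and $\delta R<C(P)-C(hP)$, there is an $r$ with

$$
\max\{0,\ C(hP)-(1-\delta)R\}<r<\min\{C(hP),\ C(P)-R\}. \tag{4}
$$

**Coding scheme:**

1. *Rotate a point.* Apply Lemma 1 to a constant vector, with $g=h$ and $\rho=r$. It gives $\lfloor2^{nr}\rfloor$ codewords of norm $\sqrt{nP}$ that can be decoded at gain $h$ with vanishing error. Let $\mathbf V$ be the codeword with a uniformly random index. By (2) and data processing, $I_h(\mathbf V)\ge nr-o(n)$.

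2. *Rotate the code.* Apply Lemma 1 to this $\mathbf V$, with $g=1$ and $\rho=R+r$. It gives $U_1,\dots,U_M$. To send $W$, draw $\mathbf V$ privately and transmit $\mathbf X=U_W\mathbf V$.

Every transmitted word has norm $\sqrt{nP}$, and $P_e\to0$ by the lemma.

Given $W=w$, the input is a fixed rotation of $\mathbf V$, so $I(\mathbf X;\mathbf Z\mid W)=I_h(\mathbf V)$. The chain rule for $W\to\mathbf X\to\mathbf Z$ and (3) now give

$$
I(W;\mathbf Z)=I_h(\mathbf X)-I_h(\mathbf V)\le n\,[C(hP)-r]+o(n). \tag{5}
$$

By (4), $C(hP)-r<(1-\delta)R$. Since $H(W)=nR-o(n)$, we have $I(W;\mathbf Z)\le(1-\delta)H(W)$ for all large $n$. ∎

### C. Time Division

**Theorem 3.** *Let $\delta\in[0,1]$, and let $\alpha_1,\dots,\alpha_K$ be positive with sum 1. The rates $R_k=\alpha_kF_\delta(P_k/\alpha_k)$ are achievable with $\delta$-secrecy under both constraints.*

*Proof.* Let $\delta<1$. Give the users disjoint slots of $\lfloor\alpha_kn\rfloor$ coordinates. In its slot, user $k$ uses Theorem 2 with power $P_k/\alpha_k$ and a rate as close to $F_\delta(P_k/\alpha_k)$ as required. Elsewhere it sends zero. Its energy is at most $nP_k$, and the sum of the $K$ error probabilities tends to zero.

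Let $\mathbf Z_k$ be the wire-tapper's observation in slot $k$. The triples $(W_k,\mathbf X_k,\mathbf Z_k)$ are independent of one another and of any unused coordinates of $\mathbf Z$. Hence, for every $\mathcal S\subseteq\mathcal K$,

$$
H(W_{\mathcal S}\mid\mathbf X_{\mathcal S^c},\mathbf Z)=H(W_{\mathcal S}\mid\mathbf Z)
=\sum_{k\in\mathcal S}H(W_k\mid\mathbf Z_k)\ge\delta H(W_{\mathcal S}).
$$

For $\delta=1$, use the codes of level $1-\epsilon$, noting that $F_{1-\epsilon}\ge F_1$. ∎

## IV. The $\delta$-Secrecy Sum Capacity

We now prove the main theorem of [4], which is Theorem 6 there.

**Theorem 4.** *Let $P=\sum_kP_k$. For every $\delta\in[0,1]$, under either individual or collective secrecy,*

$$
C_{\rm sum}(\delta)=F_\delta(P)=\min\Big\{\frac12\log(1+P),\ \frac1{2\delta}\log\frac{1+P}{1+hP}\Big\},
$$

*where the second term is omitted if $\delta=0$.*

*Proof.* Theorem 3 with $\alpha_k=P_k/P$ achieves the sum rate $F_\delta(P)$.

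For the converse, write $W=W_{\mathcal K}$ and $\mathbf X=\sum_k\mathbf X_k$. Take any code with $P_e\le\epsilon$ and $H(W\mid\mathbf Z)\ge(\delta-\epsilon)H(W)$. Either constraint implies the latter inequality, on taking $\mathcal S=\mathcal K$. Since the users are independent, $E\|\mathbf X-E\mathbf X\|^2=np$ for some $p\le P$. By (2) and (3),

$$
(1-\epsilon)H(W)-1\le I(W;\mathbf Y)\le I_1(\mathbf X)\le nC(P). \tag{6}
$$

The channel from $\mathbf Y$ to $\mathbf Z$ in (1) carries $\mu_1$ to $\mu_h$ and $\gamma_1$ to $\gamma_h$. Data processing gives $D(\mu_h\|\gamma_h)\le D(\mu_1\|\gamma_1)$. By (3), this says that

$$
I_1(\mathbf X)-I_h(\mathbf X)\le n\,[C(p)-C(hp)]\le n\,[C(P)-C(hP)], \tag{7}
$$

where the last step holds because $(1+p)/(1+hp)$ increases with $p$.

Secrecy gives $I(W;\mathbf Z)\le(1-\delta+\epsilon)H(W)$. Combining this with (2), the Markov chain $W\to\mathbf X\to\mathbf Y\to\mathbf Z$ and (7),

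$$
\begin{aligned}
(\delta-2\epsilon)H(W)-1&\le I(W;\mathbf Y)-I(W;\mathbf Z)=I(W;\mathbf Y\mid\mathbf Z)\\
&\le I(\mathbf X;\mathbf Y\mid\mathbf Z)=I_1(\mathbf X)-I_h(\mathbf X)\\
&\le n\,[C(P)-C(hP)].
\end{aligned} \tag{8}
$$

For an achievable tuple, there are such codes with $n$ arbitrarily large and $H(W)\ge n(\sum_kR_k-K\epsilon)$. Divide (6) and (8) by $n$, and let $n\to\infty$ and then $\epsilon\to0$. This gives $\sum_kR_k\le C(P)$ and, for $\delta>0$, $\delta\sum_kR_k\le C(P)-C(hP)$. ∎

## V. Observations

Theorem 4 with $K=1$ and $\delta=0$ is Shannon's capacity theorem for the Gaussian channel, so any self-contained proof must establish at least that much. Lemma 1 with $L=1$, together with (6), is a proof of this special case. Beyond it, the only further estimates are the factor $L$ in the union bound and the inequalities (5), (7) and (8).

The shortest earlier proofs we know combine time division and the converse of [5] or [6] with one of three single-user arguments.

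- *Random binning* [2], [3], [11] controls decoding by the receiver and decoding within the bins by the wire-tapper over the same ensemble. It then selects a codebook that is good for both.
- *Resolvability* [7] adds a soft-covering estimate to the channel coding argument, and again selects a codebook that satisfies both.
- *Hashing* [8] adds a leftover hash lemma and a bound on the smooth max-information of the wire-tapper's channel.

None of these additional steps occurs here. The bound (5) holds for every choice of the matrices, so leakage is never averaged over an ensemble and no joint selection is made. No codewords or bins are discarded, because rotations preserve both the power and the quality of a bin. Partial secrecy needs no splitting of the message, since $\delta$ enters the construction only through the choice of $r$ in (4).

The converse is about as long as those of [5] and [6]. The divergence in (3) is the familiar non-Gaussianness of the output (see [16]), and its monotonicity under added Gaussian noise is well known. Using it lets one identity serve both halves of the proof.

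## VI. Conclusions

We have proved the $\delta$-secrecy sum capacity theorem of Tekin and Yener for both secrecy constraints, without assuming any coding theorem and without the entropy power inequality. Theorem 3 also recovers their time-division rates. Their superposition coding regions are separate statements, which we neither use nor reprove. As in [4], secrecy is measured by normalized equivocation throughout.
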